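\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Minimum Number of Pauli Rotations for State Preparation]{The Minimum Number of Pauli Rotations for Exact Quantum State Preparation}
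\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be any set of $n$-qubit Pauli strings that generates
$\mathfrak{su}(2^n)$. We prove that there is a sequence
$P_1,\ldots,P_D\in\cG$ of length $D=2^{n+1}-2$ such that
\[
 (\theta_1,\ldots,\theta_D)\longmapsto
 e^{i\theta_1P_1}\cdots e^{i\theta_DP_D}\ket{0\cdots0}
\]
reaches every pure state. No fixed gates and no ancillas are used. Shorter
sequences reach only a null set, so the worst-case circuit size of state
preparation is exactly $2^{n+1}-2$, for every $n$ and every universal set of
Pauli rotations. The proof computes the mod-$2$ degree of a circuit after
dividing out its Pauli symmetries. The same computation yields a fixed circuit
that prepares every state with $2^{n+1}-2$ one-qubit rotations, one-qubit
Clifford gates, and $(\frac12+o(1))2^n$ CNOT gates. The constant $\frac12$ is
optimal; the best published constant is $\frac{11}{12}$.
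\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}

Exact state preparation asks for a circuit that turns $\ket{0\cdots0}$ into a
prescribed $n$-qubit state. It is the input step of many quantum algorithms,
and it is the state transfer problem of quantum control. We regard states as
points of $\CP^{2^n-1}$, a manifold of real dimension
\[
 D:=2^{n+1}-2 .
\]

Set $V:=\F_2^{2n}$. To $v=(x,z)\in V$ we attach the Pauli string $\sigma_v$
whose $j$th tensor factor is $I,X,Z,Y$ when $(x_j,z_j)$ is
$(0,0),(1,0),(0,1),(1,1)$, respectively. Then $\sigma_u\sigma_v$ is a scalar
multiple of $\sigma_{u+v}$, and
\[
 \sigma_u\sigma_v=(-1)^{\omega(u,v)}\sigma_v\sigma_u,
\]
where $\omega$ is the standard symplectic form on $V$. We write $X_j,Y_j,Z_j$
both for one-qubit Pauli operators and for the corresponding vectors. The
\emph{Pauli rotation} about $p\in V$ is $R_p(\theta):=\exp(i\theta\sigma_p)$.
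For a \emph{word} $w=(p_1,\ldots,p_L)\in V^L$, put
\[
 U_w(\theta):=R_{p_1}(\theta_1)\cdots R_{p_L}(\theta_L).
\]

\begin{definition}
A set $\cG\subset V\setminus\{0\}$ is \emph{universal} if the matrices
$i\sigma_p$, $p\in\cG$, generate the Lie algebra $\mathfrak{su}(2^n)$. For a
state $\psi$, let $L_\cG(\psi)$ be the least length of a word $w$ with letters
in $\cG$ such that $\psi=U_w(\theta)\ket{0\cdots0}$, up to a phase, for some
$\theta$.
\end{definition}

The basic example consists of the one-qubit strings $X_j,Z_j$ and the Ising
couplings $Z_jZ_k$ along the edges of a connected graph. We study the following
question.

\begin{center}
{\bf Question:} Given a universal set $\cG$, how many rotations are needed to
prepare an arbitrary state? That is, what is $\max_\psi L_\cG(\psi)$?
\end{center}

Counting parameters shows that the answer is at least $D$. At length $D$ no
gate can be spent on changing the basis or moving a qubit, since every gate has
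to supply a new dimension. We show that $D$ is nevertheless always the answer.

\subsection{Related work}

Bounding the number of factors from given one-parameter subgroups is the
classical problem of uniform finite generation. Lowenthal \cite{Low} solved it
for two subgroups of $SO(3)$, and D'Alessandro \cite{DA} treated general compact
groups. The number of factors is finite, but it can exceed the dimension by an
arbitrary amount. For Pauli strings, Smith, Cautr\`es, Stephen and Poulsen
Nautrup \cite{SCSP} showed that universal sets can have as few as $2n+1$
elements.

The standard preparation circuits disentangle one qubit at a time
\cite{MVBS,BVMS,SBM}. They can be arranged to have only $D$ variable angles,
but they also contain on the order of $2^n$ CNOT gates. When these are written
as rotations from $\cG$, the length exceeds $D$ by a constant factor or more.
The number of CNOT gates has been studied in its own right. Bergholm et al.\
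\cite{BVMS} use $2^n-n-1$ of them. Plesch and Brukner \cite{PB} lowered the
leading term to $\frac{23}{24}2^n$ for even $n$, and they showed that at least
$\frac12(2^n-n-1)$ are necessary. Li, Zhang and Zhang \cite{LZZ} recently
reached $\frac{11}{12}2^n$. The remaining gap is recorded in the survey
\cite{Survey}.

There is numerical evidence that parameter counting is tight or nearly so
\cite{AYTSS}. Wierichs, Kottmann and Killoran \cite{WKK} found local circuits
for $SU(2^n)$, $n\le5$, with the least possible number of parameters and a
Jacobian of full rank, and they conjectured that these circuits are universal.
The difficulty is that full rank only gives an open set of targets, whereas one
wants all targets. As far as we know, it was not known whether any choice of
one- and two-qubit strings gives $\max_\psi L_\cG(\psi)=D$ for all $n$.

Our approach comes from Xu's solution \cite{Xu} of the almost-everywhere phase
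retrieval problem. When the number of measurements equals the dimension count,
Xu divides out the symmetries to obtain a map from a closed manifold to a
manifold of the same dimension, and then uses that all regular fibers have the
same parity. His map omits a value, so its fibers are even and uniqueness
fails. We apply the same reduction to circuits whose number of angles equals
the dimension count. Here the fibers can be made odd, so no value is omitted.

\subsection{Our contribution}

Our main result is the following.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge1$ and let $\cG$ be universal. There is a word $w$ of length
$D=2^{n+1}-2$, with letters in $\cG$, such that the map
\[
 \R^D\longrightarrow\CP^{2^n-1},\qquad
 \theta\longmapsto\bigl[U_w(\theta)\ket{0\cdots0}\bigr]
\]
is surjective.
\end{theorem}

There are finitely many words of length less than $D$, and each reaches a null
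set by Sard's theorem. This answers the question.

\begin{corollary}
For every $n\ge1$ and every universal $\cG$, we have
$\max_\psi L_\cG(\psi)=2^{n+1}-2$. The maximum is attained at almost every
state.
\end{corollary}

In particular, a line of qubits with nearest-neighbor Ising gates is exactly as
efficient as a device that offers all $4^n-1$ Pauli rotations. If we keep track
of CNOT gates in the proof, we obtain a circuit that is optimal in a second
respect. Here CNOT gates may act on any pair of qubits.

\begin{theorem}\label{thm:cnot}
For $n\geq2$ there is a fixed circuit on $n$ qubits that prepares every state
for suitable values of its angles. It consists of exactly $2^{n+1}-2$ one-qubit
Pauli rotations, one-qubit Clifford gates, and at most
\[
 \Bigl(\frac12+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)2^n
\]
CNOT gates. By the lower bound in \cite{PB}, the constant $\frac12$ cannot be
improved.
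\end{theorem}

\begin{remark}
Several ingredients besides the parity argument of \cite{Xu} are known. The
parameter symmetries in Section~\ref{sec:aux} are those of Fontana et al.\
\cite{Fontana}. The quotient by these symmetries is a real Bott manifold, and
Lemma~\ref{lem:ring} is the usual description of its cohomology \cite{KM}.
Subword cycles and divided differences come from Schubert calculus
\cite{BS,BGG,Dem}. Lemma~\ref{lem:subword} is analogous to the fact that the
generalized invariants of Kac and Peterson \cite{KP} do not depend on the
chosen generating reflections. The inductive step in Section~\ref{sec:main} is
a many-qubit version of the demultiplexing step of \cite{BVMS}.
\end{remark}

\begin{remark}
Both theorems assert existence. The sequence of gates does not depend on the
target and can be found by a finite computation. We do not give an efficient
algorithm for the sequence or for the angles.
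\end{remark}

\section{Preliminaries and Auxiliary Results on Pauli Words}\label{sec:aux}

All cohomology has coefficients in $\F_2$. Closed manifolds are smooth and need
not be connected. We use two standard facts; see \cite[\S4]{Milnor} and
\cite{MS}.

\begin{theorem}\label{thm:top}
Let $X$ be a closed manifold.
\begin{enumerate}
\item[(a)] Let $f:X\to Y$ be a smooth map to a closed connected manifold of the
same dimension, and let $u$ be the nonzero top-degree class of $Y$. For every
regular value $y$,
\[
 \#f^{-1}(y)\equiv\ip{f^*u}{[X]}\pmod2 .
\]
This element of $\F_2$ is denoted $\deg f$. If $\deg f=1$, then $f$ is onto.
\item[(b)] Suppose that a section of a sum $E_1\oplus\cdots\oplus E_k$ of real
line bundles on $X$ is transverse to the zero section. Then its zero set is
Poincar\'e dual to $w_1(E_1)\cdots w_1(E_k)$.
\end{enumerate}
\end{theorem}

\subsection{The manifold of a word}

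Let $w=(p_1,\ldots,p_L)$ and $\T:=\R/\pi\mathbb Z$. Up to a sign, $U_w$ is
defined on $\T^L$. The group $\Gamma:=\F_2^L$ acts on $\T^L$ by
\[
 (\gamma\theta)_k:=(-1)^{\sum_{j<k}\omega(p_j,p_k)\gamma_j}\,\theta_k
 +\frac\pi2\gamma_k .
\]
The action is free, since $\gamma\ne0$ shifts by $\pi/2$ the first coordinate
$k$ with $\gamma_k=1$. We have $R_p(\theta+\pi/2)=iR_p(\theta)\sigma_p$, and
moving $\sigma_p$ through a rotation that anticommutes with it reverses the
angle. Hence, up to a phase,
\begin{equation}\label{eq:sym}
 U_w(\gamma\theta)=U_w(\theta)\,\sigma_{p(\gamma)},
 \qquad p(\gamma):=\sum_j\gamma_jp_j .
\end{equation}

Let $M_w:=\T^L/\Gamma$, a closed manifold. A linear form $\chi$ on $\Gamma$
defines a real line bundle on $M_w$, whose sections are the functions $g$ on
$\T^L$ with $g(\gamma\theta)=(-1)^{\chi(\gamma)}g(\theta)$. Its class $w_1$
depends additively on $\chi$. Let $t_k\in H^1(M_w)$ be the class of the form
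$\gamma\mapsto\gamma_k$, and put
\[
 s_k:=t_k+\sum_{j<k}\omega(p_j,p_k)t_j .
\]
Then $\cos2\theta_k$ is a section of the bundle with class $t_k$, and
$\sin2\theta_k$ is a section of the bundle with class $s_k$.

\begin{lemma}\label{lem:ring}
We have $t_ks_k=0$ for all $k$, and $\ip{t_1\cdots t_L}{[M_w]}=1$. Every
monomial of degree $e$ in $t_1,\ldots,t_k$ is a sum of squarefree monomials of
degree $e$ in $t_1,\ldots,t_k$. It is also a sum of squarefree monomials of
degree $e$ in $s_1,\ldots,s_k$.
\end{lemma}

\begin{proof}
The sections $\cos2\theta_k$ and $\sin2\theta_k$ have no common zero, so
$t_ks_k=0$. The sections $\cos2\theta_1,\ldots,\cos2\theta_L$ vanish
simultaneously, and transversally, at $2^L$ points of $\T^L$. These form one
orbit, which gives the second assertion.

The relation $t_ks_k=0$ can be written in the two forms
\begin{equation}\label{eq:rel}
 t_k^2=t_k\sum_{j<k}\omega(p_j,p_k)t_j,\qquad
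 s_k^2=s_k\sum_{j<k}\omega(p_j,p_k)t_j .
\end{equation}
Moreover, $t_j$ is a linear combination of $s_1,\ldots,s_j$. In either set of
variables, replacing a square by means of \eqref{eq:rel} lowers the sum of the
indices in a monomial. Repeated replacement therefore ends with squarefree
monomials.
\end{proof}

\subsection{The degree of a word}

Label the computational basis by $B:=\F_2^n$. Let $\gamma\in\Gamma$ act on $B$
by adding the $x$-part of $p(\gamma)$. By \eqref{eq:sym}, we obtain a smooth
map
\[
 F_w:\widetilde M_w:=(\T^L\times B)/\Gamma\longrightarrow\CP^{2^n-1},
 \qquad F_w(\theta,b):=\bigl[U_w(\theta)\ket b\bigr].
\]
The closed manifold $\widetilde M_w$ is a finite cover of $M_w$, and we pull
the classes $t_k,s_k$ back to it. If $L=D$, we set $\deg w:=\deg F_w$. Thus,
for a regular value $\psi$,
\begin{equation}\label{eq:count}
 \deg w\equiv2^{-D}\,\#S_w(\psi)\pmod2,\qquad
 S_w(\psi):=\{\theta\in\T^D:U_w(\theta)^*\psi\text{ is a basis state}\}.
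\end{equation}

\begin{lemma}\label{lem:onto}
If $\deg w=1$, then every state equals $[U_w(\theta)\ket{0\cdots0}]$ for some
$\theta$.
\end{lemma}

\begin{proof}
The map $F_w$ is onto by Theorem~\ref{thm:top}. Let $B'\subset B$ be the span
of the $x$-parts of the letters of $w$. The vector $U_w(\theta)\ket b$ is
supported on $b+B'$. Since some states have full support, $B'=B$. Hence every
$\Gamma$-orbit in $\T^D\times B$ contains a point with $b=0$.
\end{proof}

The next lemma shows that an odd degree can be transferred to any universal set
at no cost in length.

\begin{lemma}\label{lem:subword}
Suppose that some word $w$ of length $D$ has $\deg w=1$. Then, for every
universal $\cG$, some word of length $D$ with letters in $\cG$ has degree $1$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of $p\in V$ such that $\sigma_p=\pm C\sigma_gC^*$,
where $g\in\cG$ and $C$ is a product of rotations by $\pi/4$ about elements of
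$\cG$. If $p\in\mathcal O$, $g\in\cG$ and $\omega(p,g)=1$, then
$R_g(\pi/4)\sigma_pR_g(\pi/4)^*=\pm\sigma_{p+g}$, so $p+g\in\mathcal O$. The
real span of the $i\sigma_p$, $p\in\mathcal O$, therefore contains the
generators and is closed under brackets with them. By universality,
$\mathcal O=V\setminus\{0\}$.

No letter of $w$ is $0$, since otherwise $F_w$ would have rank less than $D$
everywhere. We may thus write each rotation of $U_w$ as $CR_g(\pm\theta)C^*$.
This produces a word $v$ with letters in $\cG$, of some length $L$, and a set
$J_0\subset\{1,\ldots,L\}$ of size $D$ with the following property. If the
angles outside $J_0$ are fixed at suitable values in $\{\pi/4,3\pi/4\}$, then
$U_v$ becomes $U_w$, up to a phase and the signs of the angles.

For $J\subset\{1,\ldots,L\}$ of size $D$, let $v_J$ be the corresponding
subword. Consider the closed $D$-dimensional submanifolds of $\widetilde M_v$
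given by
\[
 N_0:=\{\cos2\theta_k=0\text{ for }k\notin J_0\},\qquad
 N_J:=\{\sin2\theta_k=0\text{ for }k\notin J\}.
\]
In $\T^L$, each of these systems of equations defines $2^{L-D}$ parallel tori.
The group $\Gamma$ permutes these tori transitively, as one sees by adjusting
the constrained coordinates in increasing order. So all of them contain the
same number of $\theta$ for which $U_v(\theta)^*\psi$ is a basis state. One of
the tori for $N_0$ carries $U_w$. The torus for $N_J$ on which the constrained
angles are $0$ carries $U_{v_J}$. By \eqref{eq:count},
\[
 \deg(F_v|_{N_0})=\deg w,\qquad \deg(F_v|_{N_J})=\deg v_J .
\]

By Lemma~\ref{lem:ring}, there are $c_J\in\F_2$ such that
\[
 \prod_{k\notin J_0}t_k=\sum_{|J|=D}c_J\prod_{k\notin J}s_k .
\]
Multiply this identity by $F_v^*u$, where $u$ is the top class of
$\CP^{2^n-1}$, and evaluate on $[\widetilde M_v]$. Theorem~\ref{thm:top} gives
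\[
 1=\deg w=\sum_{|J|=D}c_J\deg v_J .
\]
Hence $\deg v_J=1$ for some $J$.
\end{proof}

\subsection{Templates and their functionals}

It remains to find one word of degree $1$. It is convenient to allow Clifford
gates while doing so. For a Clifford gate $C$, define the symplectic map
$\bar C$ of $V$ by $C^*\sigma_vC=\pm\sigma_{\bar Cv}$.

A \emph{template} is a product of Clifford gates and of Pauli rotations with
independent angles. Moving all Clifford gates to the left writes a template as
$U(\theta)=C\,U_w(\pm\theta_1,\ldots,\pm\theta_L)$. We call $w$ the word of
$U$, and we define $M_U$, $F_U$, $S_U$ and $\deg U$ as for words. Formulas
\eqref{eq:sym} and \eqref{eq:count} and Lemma~\ref{lem:onto} remain valid, and
$\deg U=\deg w$.

To \emph{append} a gate is to multiply by it on the right. Appending $R_p$
changes $w$ to $(w,p)$. Appending $C$ applies $\bar C$ to every letter. A
template is \emph{elementary} if it consists of one-qubit rotations, one-qubit
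Clifford gates and controlled-$Z$ gates. Its \emph{cost} is the number of
controlled-$Z$ gates.

Let $\mathcal R:=\F_2[x_1,z_1,\ldots,x_n,z_n]$ be the polynomial ring in the
coordinates of $V$. For a template $U$ with word $(p_1,\ldots,p_L)$, define a
linear functional on $\mathcal R$ by
\[
 \lambda_U(f):=\ip{f(y)}{[M_U]},\qquad
 y:=\sum_{j=1}^Lt_jp_j\in H^1(M_U)\otimes V .
\]
It has degree $L$, meaning that it vanishes on homogeneous polynomials of any
other degree. For $p\ne0$, define the divided difference
\[
 (\partial_pf)(v):=\frac{f\bigl(v+\omega(p,v)p\bigr)+f(v)}{\omega(p,v)}
 \in\mathcal R .
\]
A functional $\lambda$ is \emph{supported} on a set $I$ of qubits if it
vanishes on all multiples of the variables of the other qubits. For example,
$\lambda_U$ is supported on the qubits on which $U$ acts.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] $\lambda_{UC}(f)=\lambda_U(f\circ\bar C)$ and
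$\lambda_{UR_p}(f)=\lambda_U(\partial_pf)$. So appending a gate is a linear
operation on functionals.
\item[(b)] Let $\lambda$ be supported on $I$, and let the gates of $U$ act only
on qubits outside $I$. Appending $U$ turns $\lambda$ into
$\lambda\otimes\lambda_U$. This is the functional
$gh\mapsto\lambda(g)\lambda_U(h)$, where $g$ involves only the variables of $I$
and $h$ only the others.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $M_U$ depends only on the numbers $\omega(p_j,p_k)$, which
$\bar C$ preserves. This proves the first formula.

For the second, let $f$ be homogeneous of degree $L+1$ and put $t:=t_{L+1}$. By
\eqref{eq:rel}, $t^2=t\,\omega(p,y)$. Expand
$f(y+tp)=f(y)+\sum_{k\ge1}t^kf_k(y)$. Then
\[
 f(y+tp)=f(y)+t\sum_{k\ge1}\omega(p,y)^{k-1}f_k(y)=f(y)+t\,(\partial_pf)(y).
\]
By Lemma~\ref{lem:ring}, $f(y)=0$, since it has degree $L+1$ in $L$ classes.
The relations \eqref{eq:rel} reduce $(\partial_pf)(y)$ to
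$\lambda_U(\partial_pf)\,t_1\cdots t_L$, and the formula follows.

In (b), appending $U$ composes $\lambda$ with an operator $\Omega$ built from
the operators in (a). We have $\Omega(gh)=g\,\Omega h$, and $\Omega h$ involves
no variable of $I$. Hence
$\lambda(\Omega(gh))=\lambda(g)\,(\Omega h)(0)=\lambda(g)\lambda_U(h)$.
\end{proof}

For $v\in V$, let $e_v^k$ be the functional that evaluates at $v$ the
homogeneous part of degree $k$. For instance, $e_{Z_r}^k(f)$ is the coefficient
of $z_r^k$ in $f$. The definition of $\partial_p$ gives
\begin{equation}\label{eq:points}
 \lambda_{R_p}=e_p^1,\qquad
 e_v^k\circ\partial_p=e_v^{k+1}+e_{v+p}^{k+1}\quad\text{if }\omega(p,v)=1 .
\end{equation}
The gate $\CZ_{rs}$ acts on $\mathcal R$ by the substitution
$z_r\mapsto z_r+x_s$, $z_s\mapsto z_s+x_r$.

The following cancellation is the heart of the construction. Adding two
templates that differ in one gate removes all dependence on the qubits used as
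workspace, so that these qubits can be used again.

\begin{lemma}\label{lem:absorb}
Let $k=2^j-1$ with $j\geq1$, and let $r\ne s$ be qubits. Let $\mu$ be a
functional of degree $k+1$, supported on the qubits other than $r$, with
$\mu(x_s^{k+1})=1$. Then the sum of $\mu\otimes e_{Z_r}^k$ and the functional
obtained from it by appending $\CZ_{rs}$ is $e_{Z_r}^{2k+1}$.
\end{lemma}

\begin{proof}
All three functionals have degree $2k+1$ and vanish on multiples of $x_r$. So
consider a monomial $f=z_r^bh$ of degree $2k+1$, where $h$ does not involve
qubit $r$. Modulo $x_r$, the gate turns $f$ into $(z_r+x_s)^bh$. The sum
therefore vanishes on $f$ if $b<k$. If $b=k$, the two terms cancel. If $b>k$,
its value is
\[
 \binom bk\,\mu\bigl(x_s^{b-k}h\bigr).
\]
By Lucas' theorem, $\binom bk$ is odd exactly when $b\equiv-1\pmod{2^j}$. In
the range $k<b\le2k+1$ this means $b=2k+1$. Then $h=1$ and the value is $1$.
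\end{proof}

For $q\ge j\ge1$, let $a(j,q)$ be the least $c$ such that $e_{Z_r}^{2^j-1}$ is
a sum of functionals of elementary templates of cost at most $c$, all acting on
a given set of $q$ qubits that contains $r$. This number does not depend on the
labels of the qubits.

\begin{lemma}\label{lem:double}
We have $a(1,q)=0$ and, for $q\ge j+1$,
\begin{equation}\label{eq:double}
 a(j+1,q)\le a(j,q)+a(j,q-1)+1 .
\end{equation}
In particular, $a(j,q)\le2^{j-1}-1$.
\end{lemma}

\begin{proof}
The first assertion follows from $\lambda_{R_{Z_r}}=e_{Z_r}^1$. Put $k=2^j-1$
and choose a qubit $s\ne r$. Using all $q$ qubits, produce $e_{Z_s}^k$ at cost
$a(j,q)$, and append $R_{Y_s}$. By \eqref{eq:points}, the result is
$\mu=e_{Z_s}^{k+1}+e_{X_s}^{k+1}$. It is supported on $s$, and
$\mu(x_s^{k+1})=1$.

Next, append a sum of templates on the other $q-1$ qubits that produces
$e_{Z_r}^k$ at cost $a(j,q-1)$. By Lemma~\ref{lem:rules}(b), we obtain
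$\mu\otimes e_{Z_r}^k$. Lemma~\ref{lem:absorb} now gives $e_{Z_r}^{2k+1}$ with
at most one more controlled-$Z$ gate. The last assertion follows by induction.
\end{proof}

\begin{proposition}\label{prop:height}
For every $m\ge0$ there is an elementary template $U$ on $m$ qubits, with
$2^{m+1}-2$ angles and cost at most $\sum_{j=1}^ma(j,j)$, such that
\[
 \lambda_U\bigl((x_1+\cdots+x_m)^{2^{m+1}-2}\bigr)=1 .
\]
\end{proposition}

\begin{proof}
For $m=0$ take the empty template. Otherwise, for $j=m,m-1,\ldots,1$ in turn,
append a sum of templates on the qubits $1,\ldots,j$ that produces
$e_{Z_j}^{2^j-1}$, and then append $R_{Y_j}$. Before step $j$, the functional
is supported on the qubits $j+1,\ldots,m$. By Lemma~\ref{lem:rules}(b), the
final functional is
\[
 \bigotimes_{j=1}^m\bigl(e_{Z_j}^{2^j}+e_{X_j}^{2^j}\bigr).
\]
On a polynomial in $x_1,\ldots,x_m$, it returns the coefficient of
$\prod_jx_j^{2^j}$. In characteristic $2$,
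\[
 (x_1+\cdots+x_m)^{2^{m+1}-2}=\prod_{j=1}^m\bigl(x_1^{2^j}+\cdots+x_m^{2^j}\bigr).
\]
That coefficient is $1$, by uniqueness of binary expansions. So one of the
templates in the sum has the value $1$. It necessarily has $2^{m+1}-2$ angles.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use Proposition~\ref{prop:height} to build a template of odd degree, one
qubit at a time.

\begin{proposition}\label{prop:odd}
For every $n\ge0$ there is an elementary template $W_n$ on $n$ qubits, with
$2^{n+1}-2$ angles, such that $\deg W_n=1$. Its cost is at most
\begin{equation}\label{eq:cost}
 \sum_{m=0}^{n-1}\Bigl(m+\sum_{j=1}^ma(j,j)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $W_0$ be empty. Suppose that $W_m$ has been constructed, and put $K:=2^m$.
Let $U$ be the template of Proposition~\ref{prop:height}, and set
\[
 P:=Z^{\otimes m},\qquad O(\theta):=U(\theta)PU(\theta)^* .
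\]

\smallskip
\noindent\emph{Step 1: a map to real projective space.}
Fix a unit vector $\xi\in\C^K$. Since $O(\theta)$ is Hermitian and unitary,
$O(\theta)\xi$ lies in
\[
 \mathbb S:=\{v\in\C^K:\|v\|=1,\ \ip\xi v\in\R\},
\]
a sphere of dimension $2K-2$. By \eqref{eq:sym},
$O(\gamma\theta)=(-1)^{\ell(p(\gamma))}O(\theta)$, where
$\ell:=x_1+\cdots+x_m$. Hence $\theta\mapsto\pm O(\theta)\xi$ defines a map
\[
 M_U\longrightarrow\mathbb S/\{\pm1\}\cong\RP^{2K-2}
\]
between closed manifolds of the same dimension. It pulls the class of the
tautological line bundle back to $\ell(y)$. Its degree is therefore
$\lambda_U(\ell^{2K-2})=1$.

By Sard's theorem, there is a regular value $\pm\xi'$ with
$c:=\ip\xi{\xi'}\ne0$. The set
\[
 \Theta:=\{\theta\in\T^{2K-2}:O(\theta)\xi=\pm\xi'\}
\]
then consists of an odd number of orbits, each of size $2^{2K-2}$. At each of
its points, $\theta\mapsto O(\theta)\xi$ has injective differential.

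\smallskip
\noindent\emph{Step 2: attaching one qubit.}
Let $A(\alpha,\beta):=R_{Z_{m+1}}(\alpha)R_{Y_{m+1}}(\beta)$, and let $H_{m+1}$
be the Hadamard gate on qubit $m+1$. Define
\[
 G(\alpha,\beta,\theta):=A(\alpha,\beta)\,U(\theta)
 \Bigl(\prod_{j=1}^m\CZ_{j,m+1}\Bigr)H_{m+1},
 \qquad W_{m+1}:=G\,W_m .
\]
The template $G$ has $2K$ angles, so $W_{m+1}$ has the required number of
angles and the required cost. Consider the map
\[
 \Psi:\T^{2K}\times\CP^{K-1}\times\{0,1\}\longrightarrow\CP^{2K-1},\qquad
 \Psi(\eta,\varphi,b):=\bigl[G(\eta)(\varphi\otimes\ket b)\bigr],
\]
between closed manifolds of dimension $4K-2$. Pauli strings permute the states
$\varphi\otimes\ket b$. So, by \eqref{eq:sym}, the group $\Gamma_G=\F_2^{2K}$
of the template $G$ acts freely on the source and preserves $\Psi$. With
$\chi:=U(\theta)\varphi$, a direct computation gives
\begin{equation}\label{eq:form}
 A^*G(\varphi\otimes\ket b)=\frac1{\sqrt2}
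 \bigl(\chi\otimes\ket0+(-1)^bO(\theta)\chi\otimes\ket1\bigr).
\end{equation}
In this state $Y_{m+1}$ and $Z_{m+1}$ have expectation $0$, because
$O(\theta)$ is Hermitian and unitary. Thus $\psi=\Psi(\alpha,\beta,\theta,\varphi,b)$
always satisfies
\begin{equation}\label{eq:bloch}
 \ip\psi{AY_{m+1}A^*\psi}=\ip\psi{AZ_{m+1}A^*\psi}=0 .
\end{equation}

We claim that
\[
 \psi_0:=\frac1{\sqrt2}\bigl(\xi\otimes\ket0+\xi'\otimes\ket1\bigr)
\]
is a regular value of $\Psi$ whose fiber is an odd number of
$\Gamma_G$-orbits.

In the state $\psi_0$, the expectations of $X_{m+1},Y_{m+1},Z_{m+1}$ are
$c,0,0$. For $\psi=\psi_0$, the two expressions in \eqref{eq:bloch} are
therefore $\pm c\sin2\alpha$ and $\pm c\cos2\alpha\sin2\beta$. So
$\alpha,\beta\in\{0,\pi/2\}$ on the fiber. The group $\Gamma_G$ permutes these
four pairs transitively, and it suffices to treat $\alpha=\beta=0$. By
\eqref{eq:form}, such points of the fiber correspond bijectively to
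$\theta\in\Theta$, with $\varphi=[U(\theta)^*\xi]$ and $b$ determined by the
sign. Hence the fiber has $4\,\#\Theta$ points, which is an odd multiple of
$2^{2K}$.

To check regularity, take a curve through one of these points whose image has
zero derivative there. Represent the image by unit vectors $\psi(\tau)$ with
$\psi(0)=\psi_0$ and $\dot\psi(0)=0$. Differentiating \eqref{eq:bloch} gives
$c\dot\alpha=c\dot\beta=0$, so $A^*\psi$ has zero derivative. By
\eqref{eq:form}, the second component of $A^*\psi$ is $\pm O(\theta)$ times the
first. It follows that $O(\theta)\xi$ has zero derivative, and Step~1 gives
$\dot\theta=0$. Finally, $\dot\varphi=0$ because $G$ is unitary. This proves
the claim.

\smallskip
\noindent\emph{Step 3: counting the fiber.}
Every $\psi$ close to $\psi_0$ is a regular value of $\Psi$ with the same
number of preimages. Choose such a $\psi$ that is also a regular value of
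$F_{W_{m+1}}$. Since
\[
 \bigl[W_{m+1}(\eta,\theta')\ket{b',b}\bigr]
 =\Psi\bigl(\eta,[W_m(\theta')\ket{b'}],b\bigr),
\]
we have
\[
 \#S_{W_{m+1}}(\psi)=\sum_{(\eta,\varphi,b)\in\Psi^{-1}(\psi)}\#S_{W_m}(\varphi).
\]
By the chain rule, every $\varphi$ in this sum is a regular value of $F_{W_m}$.
By induction, each summand is thus an odd multiple of $2^{2K-2}$.

Moving a Pauli string through $W_m$ only changes the signs of some angles and
permutes the basis states. Hence $\#S_{W_m}(\sigma_v\varphi)=\#S_{W_m}(\varphi)$,
and the summand is constant on $\Gamma_G$-orbits. There is an odd number of
orbits, each of size $2^{2K}$. So the sum is an odd multiple of $2^{4K-2}$, and
\eqref{eq:count} gives $\deg W_{m+1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:odd}, the word of $W_n$ has length $D$ and degree $1$.
By Lemma~\ref{lem:subword}, some word $w$ of length $D$ with letters in $\cG$
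has degree $1$. By Lemma~\ref{lem:onto}, this word reaches every state from
$\ket{0\cdots0}$.
\end{proof}

\section{Proof of Theorem \ref{thm:cnot}}

The bound $a(j,j)\le2^{j-1}-1$ corresponds to two angles per controlled-$Z$
gate, and inserting it in \eqref{eq:cost} gives the count $2^n-n-1$ of
\cite{BVMS}. When spare qubits are available, a binary tree achieves almost
four angles per gate.

\begin{lemma}\label{lem:tree}
For every $j\ge2$ there is an elementary template $U$ on $2^{j-2}+2$ qubits,
with $2^j$ angles and cost $2^{j-2}+1$, such that $\lambda_U(x_s^{2^j})=1$ for
some qubit $s$.
\end{lemma}

\begin{proof}
We first construct, for each $i\ge0$, an elementary template on $2^i$ qubits
with cost $2^i-1$ and $h=2^{i+2}-2$ angles. It will have a root qubit $r$ such
that, on polynomials in $x_r,z_r$, its functional equals
$e_{X_r}^h+e_{Z_r}^h$. For $i=0$, the template $R_{Z_r}R_{Y_r}$ works by
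\eqref{eq:points}.

Take two copies of the $i$th template on disjoint qubits, with roots $r$ and
$s$, and append $\CZ_{rs}$. This gate turns $f(x_r,z_r)$ into $f(x_r,z_r+x_s)$.
By Lemma~\ref{lem:rules}, the new functional sends $f$ to
\[
 [x_r^hx_s^h]\,f(x_r,x_s)+[z_r^hx_s^h]\,f(0,z_r+x_s),
\]
where brackets denote coefficients. The second term vanishes because
$\binom{2h}h$ is even. So we obtain the coefficient of $x^hz^h$ in $f(x,z)$.

Now append $R_{Y_r}$, for which $\partial_{Y_r}f=(f(x,z)+f(z,x))/(x+z)$. If $f$
is any monomial of degree $2h+1$, then $x^hz^h$ occurs in $\partial_{Y_r}f$
with coefficient $1$. The functional has thus become the sum of all
coefficients in degree $2h+1$, which is $e_{Y_r}^{2h+1}$. Appending $R_{Z_r}$
gives $e_{Y_r}^{2h+2}+e_{X_r}^{2h+2}$. A one-qubit Clifford gate that exchanges
$Y_r$ and $Z_r$ completes the step from $i$ to $i+1$.

Next, suppose that a template has $h$ angles and $\lambda(x_r^h)=1$. Let $s$ be
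a new qubit. Appending $\CZ_{rs}$ gives a functional that sends $f(x_s,z_s)$ to
$\lambda(f(0,x_r))=e_{Z_s}^h(f)$. Appending $R_{Y_s}$ then gives the value $1$
on $x_s^{h+1}$, by \eqref{eq:points}. Applying this twice to the template with
$i=j-2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cnot}]
By Proposition~\ref{prop:odd} and Lemma~\ref{lem:onto}, the template $W_n$
prepares every state, and it has $2^{n+1}-2$ one-qubit rotations. A
controlled-$Z$ gate is a CNOT gate conjugated by a Hadamard gate. It remains to
estimate \eqref{eq:cost}.

Let $j\ge2$ and $q\ge2^{j-2}+3$. Produce $e_{Z_r}^{2^j-1}$, which is supported
on $r$. Then append the template of Lemma~\ref{lem:tree} on the other qubits,
and apply Lemma~\ref{lem:absorb}. This shows that
\[
 a(j+1,q)\le a(j,q)+2^{j-2}+2 .
\]
Since $a(2,q)\le1$, summation gives
\begin{equation}\label{eq:good}
 a(d,q)+1\le2^{d-2}+2d\qquad\text{for }d\ge3,\quad q\ge2^{d-3}+3 .
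\end{equation}

Now let $j$ be large and put $d:=\lfloor\log_2j\rfloor$. Iterating
\eqref{eq:double} gives
\[
 a(j,j)+1\le\sum_{i=0}^{j-d}\binom{j-d}i\bigl(a(d,j-i)+1\bigr).
\]
Because $2^{d-3}\le j/8$, the bound \eqref{eq:good} applies whenever
$i\le7j/8-3$. By Chebyshev's inequality, the binomial coefficients with larger
$i$ sum to $O(2^{j-d}/j)$. For those terms we use $a(d,j-i)+1\le2^{d-1}$ from
Lemma~\ref{lem:double}. Since $2^d>j/2$, we obtain
\[
 a(j,j)\le2^{j-d}\bigl(2^{d-2}+2d\bigr)+O(2^j/j)
 =2^{j-2}\Bigl(1+O\Bigl(\frac{\log j}j\Bigr)\Bigr).
\]
Finally, $\sum_{m<n}\sum_{j\le m}2^{j-2}\le2^{n-1}$, and the terms with
$j\le n/2$ contribute $O(n2^{n/2})$ to \eqref{eq:cost}. Hence the cost of $W_n$
is at most $2^{n-1}(1+O(\log n/n))$.
\end{proof}

\section{Conclusion}

We have shown that the worst-case number of Pauli rotations needed to prepare
an $n$-qubit state is exactly $2^{n+1}-2$, whichever universal set is used. The
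proof replaces explicit matrix factorizations by the parity of a fiber. This
parity can be computed with divided differences over $\F_2$. It also passes
from a circuit with fixed gates to a subword without them, which is why the
choice of generators costs nothing.

Three questions remain. The first is to compute the angles efficiently. The
second is to determine the lower-order terms in the CNOT count, where
Theorem~\ref{thm:cnot} leaves a gap of order $2^n\log n/n$. The third is
whether $4^n-1$ rotations from an arbitrary universal set suffice for every
unitary, up to a phase; our argument does not decide this.

\end{document}
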